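\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UN}{U_{\mathbb{N}}}
\newcommand{\tpi}{2\pi\mathrm{i}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Flat frames and logarithmic connections}
\author{Claude}
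\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bischoff proved that flat principal $G$-bundles with logarithmic poles along a smooth hypersurface are classified, functorially, by generalized monodromy data. His proof passes through the representation theory and Morita theory of holomorphic Lie groupoids. We give a short proof which uses only matrices, parallel transport and one power series. A single identity controls both changes of frame and changes of coordinates, and it shows that logarithmic extensions of a flat bundle come from flat reductions of structure group near the hypersurface. The proof gives the correspondence explicitly in both directions, and it applies to every complex linear algebraic group.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns flat principal $G$-bundles on a complex manifold $X$ whose connection has a logarithmic pole along a smooth hypersurface $D$. In the direction transverse to $D$, such a connection is a Fuchsian system
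\[
z\frac{dY}{dz}=A(z)Y .
\]
When the system is resonant, the conjugacy classes of its monodromy and its residue need not determine it. Normal forms which record the missing information go back to Gantmacher \cite{Ga} and Levelt \cite{Le}, and for reductive $G$ the germs of such systems were classified by Babbitt and Varadarajan \cite{BV} and by Boalch \cite{Boa}. For vector bundles the missing information is a filtration; see \cite[Appendix C]{EV} and \cite{Si,GS}, and see \cite{Og} for a general theory in logarithmic geometry. For principal bundles in any dimension, with $G$ connected and reductive, Bischoff \cite[Theorem 5.7]{Bi} established an equivalence of categories
\[
\Rep(T_X(-\log D),G)\simeq F((X,D),G).
\]
On the left are the logarithmic flat connections. An object on the right is a representation of $\pi_1(X\setminus D)$ together with, for each component of $D$, a residue and a torsor of regularized parallel transport maps. Our purpose is to give a direct proof of this equivalence, which is Theorem \ref{main} below.

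The proof in \cite{Bi}, which is the only one we know of, has two stages. The local stage develops a Jordan--Chevalley decomposition for groupoid representations and applies Bochner linearization; it is carried further in \cite{Bi2}. The global stage integrates the logarithmic tangent algebroid, moves to the normal bundle of $D$ by a deformation to the normal cone and a chain of Morita equivalences, and proves a van Kampen theorem for the resulting groupoid.

We replace both stages by the study of one formula. Let $z$ be a local equation of $D$, let $S$ be the semisimple part of the residue, and let $q$ be a multivalued flat section whose monodromy has unipotent part $\exp(\tpi L)$. Put
\[
\sigma_q=q\,z^{-L}z^{-S}.
\]
If $q$ is replaced by $qc$ and $z$ by $ze^f$, then $\sigma_q$ is multiplied by
\[
z^S\big(\exp(-fL)\,c\big)z^{-S}\cdot\exp(-fS).
\]
This factor is holomorphic across $D$ when $c$ and $\exp(-fL)$ lie in the group $H$ of those $g\in G$ for which $z^Sgz^{-S}$ is a polynomial in $z$. The formula therefore describes the ambiguity in the local normal form, which gives the torsor. It also shows that the sections $\sigma_q$ made from unrelated equations of $D$ glue. For this reason we never have to compare $X$ holomorphically with the normal bundle of $D$.

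Sections \ref{conventions} and \ref{groups} fix conventions and prove two lemmas of linear algebra. Section \ref{local} contains the formula above and the local normal form. In Section \ref{global} we relate logarithmic extensions to flat $H$-reductions and deduce the theorem. No result of \cite{Bi}, and no theorem on singular differential equations, is assumed. Since roots and parabolic subgroups play no role, $G$ need be neither connected nor reductive. On the other hand, we use a power series, which \cite{Bi} avoids by design, and we do not reprove its structural results on groupoids.

\medskip
\noindent\textbf{Attribution.}
The theorem, the category $F((X,D),G)$, and the idea of defining the torsor after removing the unipotent monodromy are Bischoff's. The sections $qz^{-L}$ are those of Deligne's canonical extension \cite[II.5]{De}. The plan of finding a normal form and then extending flat bundles by explicit frames is the classical one for vector bundles, and its treatment on curves by Gantz and Steer \cite{GS} is the closest in method to ours. The existence statement in Proposition \ref{normalform} is the Levelt normal form \cite{Ga,Le,BV}, which we prove by the usual recursion and majorant estimate. Descriptions of groups through conjugation by $z^S$ appear in \cite[Section 2]{Boa} and \cite[Proposition 3.4]{Bi}. What we add is the passage from these ingredients to the global theorem for principal bundles, by way of Lemma \ref{change} and Proposition \ref{reduction}.

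\section{Connections and differential equations}\label{conventions}

Throughout, $X$ is a connected complex manifold and $D\subset X$ is a smooth closed hypersurface. For $V\subset X$ we write $V^\times=V\setminus D$. The structure group is a Zariski closed subgroup $G\subset GL(r,\C)$, with Lie algebra $\g$. Every complex reductive group is of this form.

Let $P\to X$ be a holomorphic right principal $G$-bundle. A \emph{logarithmic flat connection} on $P$ is a flat holomorphic connection over $X^\times$ with the following property. Let $(z,w_1,w_2,\dots)$ be local coordinates in which $D=\{z=0\}$, and let $\sigma$ be a local holomorphic section of $P$. Then the flat sections are the sections $\sigma Y$ with
\[
dY=\omega Y,\qquad \omega=A\,\frac{dz}{z}+\sum_j \omega_j\,dw_j ,
\]
where $A$ and the $\omega_j$ are $\g$-valued functions which are holomorphic across $D$. We call $\omega$ the connection form in the section $\sigma$. Flatness means that $d\omega=\omega\wedge\omega$. These bundles, with the connection-preserving isomorphisms over $X$, form the category $\Rep(T_X(-\log D),G)$.

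A point $k$ of a right $G$-torsor $K$ identifies $\Aut_G(K)$ with $G$, and its Lie algebra $\aut_G(K)$ with $\g$. We speak of the \emph{matrix} of an element with respect to $k$. The \emph{residue} at $y\in D$ is the element of $\aut_G(P_y)$ whose matrix with respect to $\sigma(y)$ is $A(y)$. It does not depend on $\sigma$ or on the coordinates.

We use the classical correspondence for nonsingular connections: taking monodromy at $x_0\in X^\times$ is an equivalence from flat $G$-bundles on $X^\times$ to $G$-torsors with an action of $\pi_1(X^\times,x_0)$.

\section{Refresher on matrix groups}\label{groups}

We need two standard facts \cite[\S\S4, 7]{Bor}. First, the Jordan decompositions $m=m_sm_u$ of $m\in G$ and $A=S+N$ of $A\in\g$ have their parts in $G$ and in $\g$, respectively. Second, $\exp$ and $\log$ are inverse bijections between the nilpotent elements of $\g$ and the unipotent elements of $G$, and on these elements they are given by polynomials.

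Fix a semisimple element $S\in\g$ and write $z^S=\exp(S\log z)$. Any $r\times r$ matrix decomposes as $a=\sum_\mu a_\mu$ with $[S,a_\mu]=\mu a_\mu$, and in the same way $\g=\bigoplus_\mu\g_\mu$. Put
\[
\hat a(z)=z^Saz^{-S}=\sum_\mu z^\mu a_\mu .
\]
The functions $z^\mu$ are linearly independent. So $\hat a$ is single-valued and holomorphic at $0$ exactly when $a_\mu=0$ for all $\mu\notin\mathbb{Z}_{\ge0}$. The matrices with this property form an algebra $\M$, in which $\exp(\tpi S)$ is central. For $a\in\M$ set
\[
\chi(a)=\hat a(0)=a_0 .
\]
Being a limit of conjugations, $\chi$ is an algebra homomorphism which \emph{preserves characteristic polynomials}. Define
\[
H=H(S)=G\cap\M,\qquad \UN(S)=\exp\Big(\bigoplus_{j\in\mathbb{Z}_{>0}}\g_j\Big).
\]

\begin{lemma}\label{H}
For $c\in H$, the polynomial $\hat c$ maps $\C$ into $G$. Moreover $H=C_G(S)\ltimes\UN(S)$, and $\chi$ is the projection onto the centralizer $C_G(S)$.
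\end{lemma}

\begin{proof}
The inverse of a matrix is a polynomial in that matrix, so $H$ is a group. We have $\hat c(z)\in G$ for $z\ne0$, and the limit $\chi(c)$ is invertible, so it lies in $G$ too. Hence $\chi$ retracts $H$ onto $C_G(S)$. Its kernel contains $\UN(S)$. Conversely, if $\chi(c)=1$ then $c$ is unipotent, and $\log c\in\g\cap\M$ satisfies $\chi(\log c)=0$. Thus $c\in\UN(S)$.
\end{proof}

If $G$ is reductive, then $\bigoplus_{j>0}\g_j$ is the sum of the root spaces whose roots take a positive integer value on $S$. So $\UN(S)$ is the group given this name in \cite{Bi}.

\begin{lemma}\label{jordan}
Let $A=S+N$ be a Jordan decomposition in $\g$, let $m\in G$, and put $L=\frac1{\tpi}\log m_u$. The following are equivalent:
\begin{enumerate}
\item[(a)] $m\in H$ and $\chi(m)=\exp(\tpi A)$;
\item[(b)] $m_s=\exp(\tpi S)$, $L\in\M$ and $\chi(L)=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
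Given (b), apply $\chi$ to $m=\exp(\tpi S)\exp(\tpi L)$. Given (a), the element $u=\exp(-\tpi S)m$ of $H$ has $\chi(u)=\exp(\tpi N)$, so it is unipotent. It commutes with $\exp(\tpi S)$, so $u=m_u$ and $m_s=\exp(\tpi S)$. Since $L$ is a polynomial in $u$, it lies in $\M$, and $\chi(L)=\frac1{\tpi}\log\chi(u)=N$.
\end{proof}

\section{Logarithmic connections: Local theory}\label{local}

We keep $S$ fixed. A \emph{chart} is an open set $W\subset X$ with coordinates $(z,w)$ which identify it with a polydisc about the origin, in such a way that $W\cap D=\{z=0\}$. Multivalued objects on $W^\times$ are functions of $(\log z,w)$. If $W'\subset W$ is a second chart, with first coordinate $z'$, then $z'=ze^f$ for some holomorphic function $f$ on $W'$. We choose such an $f$, and restrict multivalued objects to $W'$ by setting $\log z'=\log z+f$.

\subsection{Flat frames}

Suppose that a flat $G$-bundle is given over $W^\times$. A \emph{flat frame} on $W$ is a multivalued flat section $q$ of this bundle. The flat frames form a right $G$-torsor. Adding $\tpi$ to $\log z$ turns $q$ into $qm_q$ for some $m_q\in G$. We define
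\[
L_q=\tfrac1{\tpi}\log\,(m_q)_u,\qquad \sigma_q=q\,z^{-L_q}z^{-S}.
\]
Restriction to a smaller chart does not change $m_q$. For $c\in G$ we have $m_{qc}=c^{-1}m_qc$, and hence $L_{qc}=c^{-1}L_qc$.

\begin{definition}
A flat frame $q$ is \emph{admissible} if $(m_q)_s=\exp(\tpi S)$ and $L_q\in\M$.
\end{definition}

If $q$ is admissible then $m_q\in H$, and $qc$ is admissible for every $c\in H$.

\begin{lemma}\label{change}
Let $q$ be an admissible frame on $W$, and write $L=L_q$.
\begin{enumerate}
\item[(a)] The section $\sigma_q$ is single-valued on $W^\times$, and its connection form is $(S+\hat L(z))\,dz/z$.
\item[(b)] Let $W'\subset W$ be a chart with $z'=ze^f$, let $c\in G$, and let $q'$ be the restriction of $qc$ to $W'$. Then
\begin{equation}\label{key}
\sigma_{q'}=\sigma_q\cdot\exp\big(-f\hat L(z)\big)\,\hat c(z)\,\exp(-fS).
\end{equation}
In particular, $\sigma_q^{-1}\sigma_{q'}$ extends to a holomorphic map $W'\to G$ if and only if $c\in H$.
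\end{enumerate}
\end{lemma}

\begin{proof}
We have $q=\sigma_qY$ with $Y=z^Sz^L$. Since $\exp(\tpi S)$ commutes with $L$, adding $\tpi$ to $\log z$ turns $Y$ into $Ym_q$, so it fixes $\sigma_q$. Also $dY\,Y^{-1}=(S+\hat L)\,dz/z$. This proves (a). For (b), the relation $L_{q'}=c^{-1}Lc$ gives
\[
\sigma_{q'}=q\,(z')^{-L}c\,(z')^{-S}=\sigma_q\,z^S\exp(-fL)\,c\,z^{-S}\exp(-fS),
\]
which is \eqref{key}. The two exponentials in \eqref{key} are holomorphic maps $W'\to G$. By Lemma \ref{H} and the definition of $H$, the same is true of $\hat c$ exactly when $c\in H$.
\end{proof}

\subsection{Normal form}

Now let $P$ be a bundle over all of $W$, with a logarithmic flat connection.

\begin{definition}
A flat frame $q$ is \emph{adapted} to $P$ if it is admissible and $\sigma_q$ extends to a holomorphic section of $P$ over $W$.
\end{definition}

By Lemma \ref{change}, an adapted frame $q$ remains adapted on any smaller chart, and for every $y\in W\cap D$,
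\begin{equation}\label{residue}
\text{the residue at $y$ has matrix $S+\chi(L_q)$ with respect to $\sigma_q(y)$.}
\end{equation}

\begin{proposition}\label{normalform}
Let $y\in W\cap D$ and $k\in P_y$, and suppose that the matrix of the residue with respect to $k$ has Jordan decomposition $S+N$. Then there is an adapted frame $q$ with $\sigma_q(y)=k$. The adapted frames are exactly the frames $qc$ with $c\in H$, and $\sigma_{qc}(y)=k\chi(c)$.
\end{proposition}

\begin{proof}
The last sentence is Lemma \ref{change}(b) with $f=0$, so we only have to construct $q$.

\emph{Reduction to one variable.} The connection is nonsingular and flat along each slice $\{z=\text{const}\}$, including $\{z=0\}$. Choose a holomorphic section through $k$ over a small disc in $\{w=w(y)\}$, and spread it by parallel transport along the slices. This gives a holomorphic section $\sigma$ over $W\cap\{|z|<\delta\}$ whose connection form is $A\,dz/z$. Flatness says that $A$ is independent of $w$. Thus $A=\sum_{j\ge0}A_jz^j$ with $A_0=S+N$.

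\emph{Formal solution.} Replacing $\sigma$ by $\sigma g(z)$ replaces $A$ by $g^{-1}Ag-zg^{-1}g'$. For $g=\exp(z^jx)$ with $x\in\g$ and $j\geq1$, this adds $(\ad A_0-j)x$ to $A_j$ and leaves the earlier coefficients alone. The operator $\ad A_0-j$ is invertible on $\g_\mu$ for $\mu\ne j$, because $\ad N$ is nilpotent and preserves $\g_\mu$. So we can move $A_j$ into $\g_j$. Doing this for $j=1,2,\dots$ produces a formal series
\[
g=\exp(zx_1)\exp(z^2x_2)\cdots=\sum_{n\ge0}g_nz^n,\qquad g_0=1,
\]
such that
\begin{equation}\label{gauge}
zg'=Ag-gB,\qquad B=\sum_{j\ge0}B_jz^j,\quad B_0=A_0,\quad B_j\in\g_j\ \ (j\geq 1).
\end{equation}
Only finitely many $\g_j$ are nonzero. Hence $B=S+\hat L$, where $L=N+\sum_{j\ge1}B_j$ lies in $\g\cap\M$. Since $\chi(L)=N$, the matrix $L$ is nilpotent.

\emph{Convergence.} Choose $C,R>0$ such that $\|A_j\|+\|B_j\|\le CR^j$ for all $j\geq0$, in an operator norm. The coefficient of $z^n$ in \eqref{gauge} gives $n\|g_n\|\le C\sum_{j=0}^nR^j\|g_{n-j}\|$, and so
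\[
\|g_n\|\le\sum_{j=1}^nR^j\|g_{n-j}\|\qquad\text{for }n\ge2C.
\]
Choose $C'$ such that $\|g_n\|\le C'(2R)^n$ for $n<2C$. Since $\sum_{j\ge1}2^{-j}=1$, this bound holds for all $n$ by induction. Thus $g$ converges near $0$. It satisfies the polynomial equations of $G$, because its partial products do, so it takes values in $G$ near $0$.

Now $q=\sigma g\,z^Sz^L$ is flat for small $z\ne0$, and it extends to a flat frame on $W$ by parallel transport. Its monodromy is $\exp(\tpi S)\exp(\tpi L)$, and this product is a Jordan decomposition. So $q$ is admissible, $L_q=L$, and $\sigma_q=\sigma g$ near $W\cap D$.
\end{proof}

\section{Logarithmic connections: Global theory}\label{global}

Let $D_i$ be the connected components of $D$, and choose pairwise disjoint $C^\infty$ tubular neighbourhoods $V_i\supset D_i$.

\subsection{Extensions and flat reductions}

Fix $V=V_i$ and a semisimple $S\in\g$. A \emph{flat $H$-reduction} of a flat bundle over $V^\times$ is a subset $Q$ which meets each fibre in one $H$-orbit and is preserved by parallel transport. As $V^\times$ is connected, such a $Q$ amounts to an $H$-orbit in a single fibre which is preserved by $\pi_1(V^\times)$. On any chart $W\subset V$, the flat frames with values in $Q$ form one $H$-orbit. We call them the \emph{frames of $Q$}.

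\begin{proposition}\label{reduction}
\begin{enumerate}
\item[(a)] Let $P$ be a logarithmic flat bundle on $V$, and suppose that $S$ is the semisimple part of a matrix of its residue at some point of $D_i$. Then there is a flat $H$-reduction of $P|_{V^\times}$ whose frames, on every chart in $V$, are exactly the adapted frames.
\item[(b)] Let $Q$ be a flat $H$-reduction of a flat bundle $P^\circ$ on $V^\times$, and suppose that one frame of $Q$ is admissible. Then $P^\circ$ extends to a logarithmic flat bundle on $V$ to which all frames of $Q$ are adapted.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition \ref{normalform} and \eqref{residue}, the conjugacy class of the residue is locally constant on $D_i$, hence constant. So Proposition \ref{normalform} applies, with the same $S$, on every chart $W\subset V$. The adapted frames on $W$ form one $H$-orbit and have monodromy in $H$, so their values form a flat $H$-reduction $Q_W$ over $W^\times$. If $W'\subset W$ then $Q_W$ restricts to $Q_{W'}$, because adapted frames restrict to adapted frames.

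Identify $V$ with a smooth vector bundle over $D_i$. Given $x\in V^\times$, choose a chart $W$ containing the foot of the ray $\{tx:0<t\le1\}$. Define $Q_x$ by transporting the fibre of $Q_W$ at $tx$, for small $t$, along the ray to $x$. This does not depend on $W$, since any two charts around the foot contain a third. The same $W$ and $t$ serve for all points near $x$, so by flatness $Q$ is preserved by parallel transport. Finally, $Q$ agrees with each $Q_W$ near $W\cap D$, and therefore on the whole of the connected set $W^\times$.

(b) On a given chart, either all frames of $Q$ are admissible or none are, and the answer is the same on any smaller chart. Since $D_i$ is connected, all frames of $Q$ are admissible. Consider the sections $\sigma_q$ of $P^\circ$, where $q$ ranges over the frames of $Q$ on all charts in $V$. If two charts contain a point of $D_i$, apply Lemma \ref{change}(b) to a chart around that point which lies in both. It shows that the transition functions between the $\sigma_q$ extend across $D_i$ as holomorphic maps to $G$. They still form a cocycle, by continuity. They therefore define a bundle on $V$ which extends $P^\circ$, and of which the $\sigma_q$ are holomorphic sections. The connection is logarithmic by Lemma \ref{change}(a).
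\end{proof}

\subsection{Generalized monodromy data}

We recall the category defined in \cite[Section 5.2.3]{Bi}. Choose $x_0\in X^\times$. For each $i$, choose a path $p_i:[0,1]\to X$ from a point $d_i\in D_i$ to $x_0$, such that $p_i((0,1])\subset X^\times$ and $p_i'(0)$ is a nonzero normal vector $v_i$. This path determines a homomorphism $\pi_1(V_i^\times)\to\pi_1(X^\times,x_0)$. Let $\Gamma_i$ be its image, and let $l_i\in\Gamma_i$ be the image of a small positively oriented loop around $D_i$.

An object $(K,\Phi,A,\nu_0)$ of $F((X,D),G)$ consists of
\begin{itemize}
\item right $G$-torsors $K_{x_0}$ and $K_{d_i}$;
\item a homomorphism $\Phi:\pi_1(X^\times,x_0)\to\Aut_G(K_{x_0})$;
\item elements $A_i\in\aut_G(K_{d_i})$, with Jordan decompositions $A_i=S_i+N_i$;
\item right $\UN(S_i)$-torsors $\nu_0^{(i)}\subset\Hom_G(K_{d_i},K_{x_0})$.
\end{itemize}
Here $\UN(S_i)\subset H(S_i)$ are regarded as subgroups of $\Aut_G(K_{d_i})$. For $h\in\nu_0^{(i)}$, the coset $\nu^{(i)}=hH(S_i)$ has stabilizer $\St(\nu^{(i)})=hH(S_i)h^{-1}$ in $\Aut_G(K_{x_0})$. On this stabilizer put $\chi_i(hch^{-1})=\chi(c)$. None of this depends on $h$. The data must satisfy
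\begin{equation}\label{compat}
\Phi(\Gamma_i)\subset\St(\nu^{(i)}),\qquad \chi_i(\Phi(l_i))=\exp(\tpi A_i)
\end{equation}
for all $i$. A morphism is a family of maps of torsors $T_{x_0},T_{d_i}$ which carries one set of data to the other.

\subsection{Riemann--Hilbert correspondence}

\begin{theorem}\label{main}
Let $X$ be a connected complex manifold, $D\subset X$ a smooth closed hypersurface, and $G$ a complex linear algebraic group. For any choice of $x_0$ and of paths $p_i$ as above, there is an equivalence of categories
\[
\Rep(T_X(-\log D),G)\simeq F((X,D),G).
\]
Under it, $K$ consists of the fibres at $x_0$ and the $d_i$, $\Phi$ is the monodromy, and $A_i$ is the residue at $d_i$.
\end{theorem}

\begin{proof}
The components of $D$ are treated one at a time, so we drop the index $i$. Fix a chart $W\subset V$ around $d$ with $dz(v)=1$. Along an initial segment of $p$, fix the branch of $\log z$ for which $\log z(p(t))-\log t\to0$ as $t\to0$. For any flat bundle on $X^\times$, transport along $p$ now identifies the fibre at $x_0$ with the set of flat frames on $W$, and $\Phi(l)q=qm_q$.

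Given data $(K,\Phi,A,\nu_0)$, choose $k\in K_d$ and use it to regard $A=S+N$ as a matrix. Choose $h\in\nu_0$, and regard $q=h(k)$ as a flat frame of the flat bundle with monodromy $\Phi$. By Lemma \ref{jordan}, the conditions \eqref{compat} say exactly that
\begin{equation}\label{star}
\text{$q$ is an admissible frame of a flat $H$-reduction over $V^\times$, and $\chi(L_q)=N$.}
\end{equation}

\emph{The functor.} Let $P$ be a logarithmic flat bundle, and define $K$, $\Phi$ and $A$ as in the statement. Choose $k\in P_d$, let $S+N$ be the matrix of $A$, and set
\begin{equation}\label{nu}
\nu_0=\{\,h\in\Hom_G(P_d,P_{x_0}) : q=h(k)\text{ is adapted and }\sigma_q(d)=k\,\}.
\end{equation}
Replacing $k$ by $kg$ replaces $S,q,\sigma_q$ by $g^{-1}Sg,\ qg,\ \sigma_qg$, so $\nu_0$ does not depend on $k$. By Proposition \ref{normalform} it is a torsor for the kernel $\UN(S)$ of $\chi|_H$. Condition \eqref{star} holds by Proposition \ref{reduction}(a) and \eqref{residue}. Isomorphisms of connections preserve all these data, so we have a functor.

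\emph{It is fully faithful.} Let $T$ be a morphism from the data of $P$ to the data of $P'$. There is a unique isomorphism of flat bundles $\psi:P|_{X^\times}\to P'|_{X^\times}$ which equals $T_{x_0}$ at $x_0$. As $X^\times$ is dense, it suffices to show that $\psi$ extends holomorphically over $V$, with value $T_d$ at $d$.

Choose $k\in P_d$ and $h\in\nu_0$, and put $q=h(k)$ and $k'=T_d(k)$. The two residues have the same matrix with respect to $k$ and $k'$. Since $T_{x_0}hT_d^{-1}\in\nu_0'$, the frame $\psi(q)$ is adapted to $P'$, and $\sigma_{\psi(q)}(d)=k'$. Let $Q$ and $Q'$ be the reductions given by Proposition \ref{reduction}(a). Then $\psi(Q)$ and $Q'$ share the frame $\psi(q)$, so they are equal. Hence, on every chart in $V$, the map $\psi$ takes an adapted frame $\tilde q$ to an adapted frame. It preserves monodromy, so
\[
\psi(\sigma_{\tilde q})=\sigma_{\psi(\tilde q)} .
\]
Thus $\psi$ takes a holomorphic section of $P$ over the chart to a holomorphic section of $P'$, and so it extends over the chart. The case $\tilde q=q$ shows that the extension sends $k$ to $k'$.

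\emph{It is essentially surjective.} Let $(K,\Phi,A,\nu_0)$ be an object, and let $P^\circ$ be the flat bundle on $X^\times$ with fibre $K_{x_0}$ and monodromy $\Phi$. Choose $k$, $h$ and $q=h(k)$ as above. By \eqref{star} and Proposition \ref{reduction}(b), $P^\circ$ extends over $V$ in such a way that $q$ is adapted. Doing this for every component of $D$ gives a logarithmic flat bundle $P$ on $X$. Identify $K_d$ with $P_d$ by $k\mapsto\sigma_q(d)$. By \eqref{residue} and \eqref{star}, the residue of $P$ is $S+\chi(L_q)=A$. The torsor \eqref{nu} of $P$ contains $h$, so it equals $\nu_0$.
\end{proof}

\begin{remark}
Both directions are canonical. Two charts normalized by $dz(v)=1$ are related near $d$ by $\log z'=\log z+f$ with $f(d)=0$. So \eqref{key} shows that the torsor \eqref{nu} does not depend on $W$. In the other direction, changing $h$ does not change the reduction, and changing $k$ multiplies all the sections $\sigma_q$ by a constant. So the extension $P$ depends only on the monodromy data, and \eqref{key} gives its transition functions.
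\end{remark}

\begin{remark}
Taking $X=\C$, $D=\{0\}$ and $p(t)=t$ gives the local equivalence \cite[Theorem 3.10]{Bi}. In the language of that paper, the sections $\sigma_q$ in \eqref{nu} are the strict linearizations of the semisimple part of the representation. Taking $D$ to be the zero section of a line bundle gives \cite[Theorem 5.2]{Bi}.
\end{remark}

\end{document}
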